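\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\Mhat{\widehat{\mathcal{M}}}
\def\WS{\mathcal{S}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\Zc{\mathcal{Z}}
\def\Ind{\operatorname{Ind}}
\def\cyc{\operatorname{cyc}}
\def\crs{\operatorname{cr}}
\def\eps{\epsilon}
\def\sd{\mathbin{\triangle}}
\def\Cu{\underline{C}}

\begin{document}

\title[Separated collections in mutation-closed domains]{Separated collections\\ in mutation-closed domains}
\author{Claude}
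\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin and Postnikov attached to every oriented matroid $\M$ a notion of \emph{separation} for subsets of its ground set, and showed that the largest $\M$-separated collections are those coming from one-element liftings of $\M$ in general position. They conjectured that such a collection is also largest possible inside every \emph{mutation-closed domain}, and confirmed this when $\M$ is graphical, or pure and flip-connected.

We prove this local form of their theorem for all uniform oriented matroids other than the neighborly ones of odd rank, for all alternating oriented matroids, and for all oriented matroids of corank at most $3$. The main step is a parity theorem: if $\M$ is uniform of odd rank, then a largest separated collection contains the largest possible number of even sets and the largest possible number of odd sets.

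For arbitrary $\M$, we show that all largest collections meet a given mutation-closed domain in the same number of sets. The general conjecture remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Strongly and weakly separated collections go back to the work of Leclerc and Zelevinsky~\cite{LZ} on quantum flag minors. Galashin and Postnikov~\cite{GP} defined \emph{$\M$-separated collections} for an arbitrary oriented matroid $\M$. They proved that the largest ones have $|\Ind(\M)|$ members, where $\Ind(\M)$ is the family of independent sets, and that these correspond to one-element liftings of $\M$ in general position. In the realizable case, they are the vertex sets of fine zonotopal tilings.

\medskip

Weak separation shows that this is not the whole story. A weakly separated collection of $k$-element subsets of $[n]=\{1,\dots,n\}$ has at most $k(n-k)+1$ members; see~\cite{DKK10,OPS}. This is exactly the number of vertices at height $k$ in a fine tiling of the three-dimensional cyclic zonotope. So a tiling is optimal at each height separately, even against collections that ignore all other heights.

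Galashin and Postnikov conjectured that this is a general phenomenon, with heights replaced by the connected components of the \emph{mutation graph} of $\M$ \cite[Conjecture~7.8]{GP}. Equivalently, the bound $|\Ind(\M)|$ should survive if separation is required \emph{only for pairs of sets in the same component}. They proved this for graphical oriented matroids, and for those that are both pure and flip-connected. The second result covers few uniform oriented matroids: apart from rank at most $2$ and corank at most $1$, the only pure ones are alternating of rank $3$ \cite[Theorem~5.8]{GP}.

\medskip

We prove the conjecture, with no purity assumption, for
\begin{enumerate}
\item uniform oriented matroids that are not isomorphic to a neighborly oriented matroid of odd rank,
\item alternating oriented matroids of every rank, and
\item arbitrary oriented matroids of corank at most $3$.
\end{enumerate}

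For the first class, we determine the components of the mutation graph. In odd rank the nontrivial ones are two parity classes. The difficulty is that a separated collection of even sets need not extend to a tiling. We attach two vectors over $\mathbb F_2$ to every set, and show that such a collection produces two orthogonal linearly independent families.

For the second class, we find the exact maximum at each height. For the third, we sweep the dual pseudoline arrangement around a point chosen according to the given collection.

We do not settle the conjecture in full. Among uniform oriented matroids, the case left open is that of non-alternating neighborly ones of odd rank at least $5$ and corank at least $4$; see Remark~\ref{rmk:open}.

\medskip

Several ideas come from earlier work. The components of the mutation graph are the circuit reversal classes of Gioan~\cite{Gioan}, who counted them for uniform oriented matroids of corank $2$; see also~\cite{GY}. Bounding a family by an orthogonality relation over $\mathbb F_2$ is the ``eventown'' method of Berlekamp~\cite{Ber}. The proof of Lemma~\ref{lemma:independent} is in the spirit of the Varchenko--Gelfand filtration~\cite{VG}. Our treatment of alternating matroids adapts the induction on ``twins'' from~\cite{LZ} and from Danilov--Karzanov--Koshevoy~\cite[Section~4]{DKK19}. For cyclic zonotopes, the pairs in Lemma~\ref{lemma:pairs} are the links of the ``bead-threads'' of~\cite{DKK19}.

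\medskip

The paper is organized as follows. Section~\ref{sect:def} contains the definitions and the conjecture, and Section~\ref{sect:examples} gives two examples. Our results are stated in Section~\ref{sect:main}. After some background in Section~\ref{sect:background}, we prove the parity theorem in Section~\ref{sect:parity} and treat uniform oriented matroids in Section~\ref{sect:uniform}. Section~\ref{sect:arbitrary} deals with arbitrary oriented matroids, and Section~\ref{sect:corank3} with corank $3$.

\section{Separation and mutation-closed domains}\label{sect:def}

Throughout, $\M$ is an oriented matroid on a ground set $E$ with $|E|=n$. Circuits are signed, and $\underline X$ is the support of a signed set $X$. We write $X\leq Y$ if $X^+\subset Y^+$ and $X^-\subset Y^-$. A subset $T\subset E$ is identified with the signed set $(T,E-T)$, so that $T_e=\pm1$ and $-T=E-T$. We say that $T$ \emph{orients} a circuit $C$ if $C\leq T$. Symmetric difference is denoted by $\sd$.

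\subsection{Separated collections}

\begin{definition}
Two sets $T,T'\subset E$ are \emph{$\M$-separated} if there is no circuit $C$ with $C\leq T$ and $-C\leq T'$. A collection of subsets of $E$ is \emph{$\M$-separated} if its members are pairwise $\M$-separated. It is \emph{maximal by size} if no $\M$-separated collection is larger.
\end{definition}

A \emph{signature} is a map $\sigma$ from circuits to $\{+1,-1\}$ with $\sigma(-C)=-\sigma(C)$. Put
\[\WS(\sigma):=\{T\subset E\mid \sigma(C)=+1\text{ for every circuit }C\leq T\}.\]
This collection is $\M$-separated, and every $\M$-separated collection is contained in one of this form. The signatures that describe one-element liftings in general position are called \emph{colocalizations}; Theorem~\ref{thm:LV} characterizes them.

\begin{theorem}[{\cite[Theorem~7.2]{GP}}]\label{thm:GP}
The maximal by size $\M$-separated collections are the collections $\WS(\sigma)$, where $\sigma$ is a colocalization. Each of them has $|\Ind(\M)|$ members.
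\end{theorem}

One calls $\M$ \emph{pure} if every $\M$-separated collection is contained in one that is maximal by size.

\subsection{Mutation-closed domains}

\begin{definition}
The \emph{mutation graph} of $\M$ has vertex set $2^E$, and an edge between $T$ and $T\sd\Cu$ whenever $T$ orients the circuit $C$. We write $T\sim T'$ if $T$ and $T'$ lie in the same connected component. A \emph{mutation-closed domain} is a union of components. For $\D\subset 2^E$, let $\alpha(\D)$ be the largest size of an $\M$-separated collection contained in $\D$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~7.8]{GP}}]\label{conj}
If $\WS$ is a maximal by size $\M$-separated collection and $\D$ is a mutation-closed domain, then $|\WS\cap\D|=\alpha(\D)$.
\end{conjecture}

It is enough to check this when $\D$ is a single component. The inequality $|\WS\cap\D|\leq\alpha(\D)$ is clear, so the conjecture says that
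\[\sum_{\D\text{ a component}}\alpha(\D)=|\Ind(\M)|.\]
The statement is invariant under \emph{isomorphisms}, that is, under relabeling and reorienting $E$.

\section{Motivating examples}\label{sect:examples}

\subsection{Alternating and neighborly oriented matroids}
The circuits of the \emph{alternating} oriented matroid $C^{n,r}$ are the signed subsets of $[n]$ with $r+1$ elements whose signs alternate. We call a uniform oriented matroid of odd rank $2m+1$ \emph{neighborly} if $|C^+|=|C^-|=m+1$ for every circuit $C$. Examples include $C^{n,2m+1}$ and the vertex sets of neighborly $2m$-dimensional polytopes. In ranks $1$ and $3$, every neighborly oriented matroid is alternating up to relabeling; in rank $3$ it is a convex polygon. See~\cite[Section~9.4]{Book}.

If $\M$ is neighborly, then each \emph{level} $\binom Ek$ is a mutation-closed domain. For $C^{n,3}$, separation within a level is weak separation.

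\subsection{The icosahedron and the dodecahedron}
Let $\M$ be the rank $3$ oriented matroid of a regular pentagon together with its center. By~\cite[Example~7.7]{GP}, the mutation graph consists of $32$ isolated vertices, an icosahedron $\D_i$ of odd sets, and a dodecahedron $\D_d$ of even sets. Moreover, $\alpha(\D_i)=3$, and $\D_d$ contains separated collections that cannot be enlarged but are not of largest size. Our results give $\alpha(\D_d)=42-32-3=7$. The graph of the dodecahedron has $8$ pairwise nonadjacent vertices, so a proof has to use non-separated pairs that are not edges of the mutation graph.

\section{Main results}\label{sect:main}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds in each of the following cases:
\begin{enumerate}
\item\label{main:uniform} $\M$ is uniform and is not isomorphic to a neighborly oriented matroid of odd rank;
\item\label{main:alt} $\M$ is alternating;
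\item\label{main:corank} $\M$ has corank at most $3$;
\item\label{main:deletion} $\M-e$ is pure for some $e\in E$ that is not a coloop.
\end{enumerate}
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} holds for every uniform oriented matroid whose rank is even or at most $4$, and for every uniform oriented matroid with at most $8$ elements.
\end{corollary}

\subsection{Uniform oriented matroids}
Our first ingredient refines Theorem~\ref{thm:GP}. It holds for neighborly oriented matroids as well.

\begin{theorem}\label{thm:parity}
Let $\M$ be uniform of odd rank, and let $\D$ consist of all subsets of $E$ of even size, or of all subsets of odd size. Then $|\WS\cap\D|=\alpha(\D)$ for every maximal by size $\M$-separated collection $\WS$.
\end{theorem}

The assumption on the rank is needed: the two maximal by size collections for $C^{3,2}$ differ by exchanging $\{2\}$ and $\{1,3\}$.

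Call $T\subset E$ \emph{cyclic} if it orients at least one circuit. The other sets are isolated in the mutation graph.

\begin{theorem}\label{thm:components}
Let $\M$ be uniform of rank $r$ and corank at least $2$.
\begin{enumerate}
\item If $r$ is even, then all cyclic sets lie in one component.
\item If $r$ is odd and no reorientation of $\M$ is neighborly, then two cyclic sets lie in the same component if and only if their sizes have the same parity.
\item If $r$ is odd and $\M$ is neighborly, then two cyclic sets lie in the same component if and only if they have the same size.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:alt}
Let $\M=C^{n,2m+1}$, and let $\WS$ be a maximal by size $\M$-separated collection. For $0\leq k\leq n$,
\[\Bigl|\WS\cap\binom{[n]}k\Bigr|=\alpha\Bigl(\binom{[n]}k\Bigr)=\sum_{j=0}^m\binom kj\binom{n-k}j.\]
\end{theorem}

For $m=1$, the right-hand side is $k(n-k)+1$.

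\subsection{Arbitrary oriented matroids}
For a collection $\F$, write $\F-e:=\{T-e\mid T\in\F\}$.

\begin{theorem}\label{thm:invariance}
Let $\M$ be any oriented matroid, $\D$ a mutation-closed domain, and $\WS$ a maximal by size $\M$-separated collection.
\begin{enumerate}
\item\label{inv:1} The number $|\WS\cap\D|$ does not depend on $\WS$.
\item\label{inv:2} Let $\F\subset\D$ be $\M$-separated. Suppose that, for some $e$ that is not a coloop, $\F-e$ is contained in a maximal by size $(\M-e)$-separated collection. Then $|\F|\leq|\WS\cap\D|$.
\end{enumerate}
\end{theorem}

Part~\eqref{inv:1} requires no connectivity by flips, which can fail even for realizable oriented matroids~\cite{Liu}.

\begin{remark}\label{rmk:open}
By Theorem~\ref{thm:components}, what remains of the uniform case is a bound on single levels of neighborly oriented matroids. Take the vertex set of a neighborly $2m$-dimensional polytope, in general position, and the level $k=m+1$. A separated collection is then a family of $m$-simplices in $\mathbb R^{2m}$ without crossings. Bounding the size of such a family is an instance of the Gr\"unbaum--Kalai--Sarkaria problem, which Adiprasito~\cite{Adi} solved using a hard Lefschetz theorem. Theorem~\ref{thm:parity} does not isolate one level, because it concerns collections that are also separated across different levels.
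\end{remark}

\section{Background on oriented matroids}\label{sect:background}

Our reference is~\cite{Book}.

\subsection{Vectors}
The \emph{composition} $X\circ Y$ agrees with $X$ on $\underline X$ and with $Y$ elsewhere. A \emph{vector} of $\M$ is a composition of circuits. Every vector $X$ is a composition of circuits $C\leq X$ \cite[Section~3.7]{Book}. The vectors of $\M$ are the covectors of the dual $\M^*$, and those with support $E$ are topes of $\M^*$.

Let $\cyc(T)$ be the union of the supports of the circuits oriented by $T$. The following observation is from~\cite{Gioan}.

\begin{lemma}\label{lemma:cyc}
The sets $\cyc(T)$ and $T-\cyc(T)$ depend only on the component of $T$.
\end{lemma}
\begin{proof}
Let $X$ be the composition of all circuits oriented by $T$. Suppose that $C\leq T$, and put $T'=T\sd\Cu$. The vector $(-C)\circ X$ has support $\cyc(T)$ and satisfies $(-C)\circ X\leq T'$. Thus $\cyc(T)\subset\cyc(T')$, and equality follows by symmetry. The sets $T$ and $T'$ agree outside $\cyc(T)$.
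\end{proof}

\subsection{Corank $2$}\label{subsect:cork2}
The circuits of an oriented matroid of corank $2$ are the cocircuits of one of rank $2$. They are therefore arranged on a circle, with $C$ antipodal to $-C$. If $e$ is not a coloop, then exactly one pair $\pm C$ avoids $e$, and the sign at $e$ is constant on each of the two open arcs between $C$ and $-C$.

Suppose in addition that the oriented matroid is uniform, with ground set $W$. Then it is isomorphic to an alternating one. Its cyclic sets correspond to the $2|W|$ arcs between consecutive circuits, and each of them orients exactly the two circuits at the ends of its arc. The two cyclic sets adjacent to a circuit differ in one element.

\subsection{Colocalizations}
The \emph{nullity} of $A\subset E$ is the corank of the restriction $\M|_A$.

\begin{theorem}[Las Vergnas; {\cite[Theorem~7.1.8]{Book}}]\label{thm:LV}
A signature $\sigma$ is a colocalization if and only if, for every $A\subset E$ of nullity $2$, the circuits $C$ of $\M|_A$ with $\sigma(C)=+1$ are consecutive on the circle.
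\end{theorem}

In particular, a colocalization of $\M$ restricts to a colocalization of every $\M|_A$. We also use the following fact.

\begin{proposition}[{\cite[Proposition~8.4]{GP}}]\label{prop:local}
Let $\WS$ be a maximal by size $\M$-separated collection. Suppose that $T\in\WS$ and $T\sd\{e\}\notin\WS$. Then there is a unique circuit $C\leq T\sd\{e\}$ such that $e\in\Cu$ and $T\sd J\in\WS$ for all $J\subset\Cu-e$.
\end{proposition}

\section{The parity theorem}\label{sect:parity}

In this section, $\M$ is uniform of rank $r\geq1$. Choose a uniform extension $\Mhat$ of rank $r$ on $E\sqcup\{p\}$, for instance a lexicographic one \cite[Section~7.2]{Book}. For a signed subset $X$ of $E$, let $(X,-)$ denote $X$ with $p$ added to its negative part.

For each $B\in\binom Er$, there is a unique signed set $X_B$ with support $B$ such that $(X_B,-)$ is a circuit of $\Mhat$. To $T\subset E$ we attach two vectors $f_T,g_T\in\mathbb F_2^{\binom Er}$, defined by
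\[f_T(B)=1\iff X_B\leq T,\qquad\qquad g_T(B)=1\iff -X_B\leq T.\]
Thus $g_T=f_{E-T}$. We denote the standard bilinear form by $\langle\cdot,\cdot\rangle$.

\subsection{Orthogonality}

\begin{lemma}\label{lemma:orthogonal}
If $T,T'$ are $\M$-separated and $|T\sd T'|-r$ is odd, then $\langle f_T,g_{T'}\rangle=0$.
\end{lemma}
\begin{proof}
Let $Z=(T-T',T'-T)$. By assumption, no circuit $C$ of $\M$ satisfies $C\leq Z$. We must show that
\[\mathcal B:=\Bigl\{B\in\binom Er\Bigm| X_B\leq Z\Bigr\}\]
has even size. Join two members of $\mathcal B$ by an edge if they differ by exchanging one element.

Fix $B\in\mathcal B$ and $j\in\underline Z-B$. The restriction of $\Mhat$ to $B\cup\{j,p\}$ is uniform of corank $2$. The restriction of $(Z,-)$ to this set orients the circuit $(X_B,-)$. By Section~\ref{subsect:cork2}, it orients exactly one other circuit. That circuit contains $p$, since otherwise it would be a circuit of $\M$ below $Z$. So it equals $(X_{B'},-)$ for some $B'\in\mathcal B$.

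Hence $B$ has exactly one neighbor inside $B\cup\{j\}$, for each $j\in\underline Z-B$. The graph is therefore regular of odd degree $|\underline Z|-r$, and it has an even number of vertices.
\end{proof}

In the realizable case, this is the fact that a simple polytope of odd dimension has an even number of vertices.

\subsection{Linear independence}

Call a signed subset $X$ of $E$ \emph{feasible} if $(X,-)$ is a vector of $\Mhat$. This happens if and only if $X_B\leq X$ for some $B$. Indeed, a vector containing $p$ lies above a circuit containing $p$. Conversely, if $X_B\leq X$, we obtain $(X,-)$ by composing $(X_B,-)$ with suitable circuits supported on the sets $B\cup\{j\}$, for $j\in\underline X-B$.

\begin{lemma}\label{lemma:independent}
Let $\F$ be $\M$-separated. Then the vectors $f_T$, indexed by those $T\in\F$ for which $f_T\neq0$, are linearly independent. The same holds for the vectors $g_T$.
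\end{lemma}
\begin{proof}
The second claim follows from the first by taking complements. Suppose that $\mathcal G\subset\F$ is nonempty, that $f_T\neq0$ for all $T\in\mathcal G$, and that $\sum_{T\in\mathcal G}f_T=0$. For a signed set $X$, put
\[\phi(X):=|\{T\in\mathcal G\mid X\leq T\}|\bmod 2.\]
Each $T\in\mathcal G$ is feasible and has $\phi(T)=1$. Choose a feasible $X$ with $\phi(X)=1$ whose support $Y$ is as small as possible. Since $\phi(X_B)=0$ for all $B$, we have $|Y|\geq r+1$.

We claim that $\phi(X')=1$ for every feasible $X'$ with support $Y$. The signed sets $(X,-)$ and $(X',-)$ are topes of the dual of $\Mhat|_{Y\cup\{p\}}$. This dual is uniform of rank at least $2$, hence simple. By~\cite[Proposition~4.2.3]{Book}, the two topes are joined by a path of topes that changes one sign at a time, and changes only those signs in which they differ. In particular, the sign of $p$ never changes.

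Let $(X_1,-)$ and $(X_2,-)$ be consecutive on this path, and let $j$ be the element at which they differ. Eliminating $j$ shows that the restriction $X_0$ of $X_1$ to $Y-j$ is feasible. By the minimality of $Y$,
\[\phi(X_1)+\phi(X_2)=\phi(X_0)=0.\]
This proves the claim.

Since $|Y|\geq r+1$, there is a circuit $C$ of $\M$ with $\Cu\subset Y$. Both $C\circ X$ and $(-C)\circ X$ are feasible with support $Y$, so $\phi$ is nonzero on both. Thus one member of $\mathcal G$ orients $C$ and another orients $-C$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}}

Let $r$ be odd. For $\eps\in\{0,1\}$, let $\D_\eps$ consist of the sets of size congruent to $\eps$ modulo $2$. Put
\[\Zc:=\{T\subset E\mid f_T=0\},\qquad\Zc':=\{T\subset E\mid g_T=0\}.\]

Let $\F\subset\D_\eps$ be $\M$-separated. Let $U$ and $U'$ be the spans of the vectors $f_T$ and $g_T$, respectively, for $T\in\F$. By Lemma~\ref{lemma:orthogonal}, these subspaces are orthogonal, so $\dim U+\dim U'\leq\binom nr$. By Lemma~\ref{lemma:independent},
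\[|\F|\leq\dim U+|\Zc\cap\D_\eps|\qquad\text{and}\qquad|\F|\leq\dim U'+|\Zc'\cap\D_\eps|.\]
Adding these inequalities, we get
\begin{equation}\label{eq:half}
2\alpha(\D_\eps)\leq\binom nr+|\Zc\cap\D_\eps|+|\Zc'\cap\D_\eps|.
\end{equation}

The contraction $\Mhat/p$ is uniform of rank $r-1$, and its circuits are the signed sets $\pm X_B$. No member of $\Zc$ orients any $X_B$, so $\Zc$ is $(\Mhat/p)$-separated. Theorem~\ref{thm:GP} gives
\[|\Zc'|=|\Zc|\leq\sum_{i=0}^{r-1}\binom ni.\]
Summing~\eqref{eq:half} over $\eps$, we obtain
\[\alpha(\D_0)+\alpha(\D_1)\leq\sum_{i=0}^r\binom ni=|\WS\cap\D_0|+|\WS\cap\D_1|.\]
Since $|\WS\cap\D_\eps|\leq\alpha(\D_\eps)$ for both values of $\eps$, equality holds for both. \qed

\section{The uniform case}\label{sect:uniform}

\subsection{Proof of Theorem~\ref{thm:components}}

We first consider mutations inside a set $W\subset E$ of size $r+2$. Number the cyclic sets of $\M|_W$ by $\mathbb Z/(2r+4)$ in circular order. Mutating along one end of an arc leads to the antipode of the adjacent arc, so the set numbered $i$ is joined to those numbered $i+(r+2)\pm1$. For even $r$, we get one component. For odd $r$, we get two, and the two cyclic sets that orient any given circuit lie in different components. Mutations of $\M|_W$ are also mutations of $\M$, with the signs outside $W$ kept fixed.

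When $r$ is odd, $\M|_W$ is isomorphic to $C^{r+2,r}$. So we can choose $\eps_W:W\to\{\pm1\}$ with $\sum_{w\in W}\eps_W(w)C_w=0$ for all circuits $C$ of $\M|_W$. The quantity $\sum_{w\in W}\eps_W(w)T_w$ is preserved by mutations inside $W$. It equals $\eps_W(i)T_i$ if $T$ orients a circuit with support $W-i$. We have obtained the following \emph{exchange move}.

\begin{quote}
Suppose that $T$ orients a circuit with support $W-i$, and let $a\in W$. Then there is $T'\sim T$ that agrees with $T$ outside $W$ and orients a circuit with support $W-a$. If $r$ is odd, then $\eps_W(a)T'_a=\eps_W(i)T_i$.
\end{quote}

Fix a circuit $C$, and write $K=\Cu$ and $J=E-K$. By repeated exchange moves, and one more mutation if necessary, every cyclic set is equivalent to one that orients $C$. Such a set is determined by its signs on $J$, and these signs are arbitrary.

If $r$ is even, then taking $W=K\cup\{j\}$ shows that any single sign on $J$ may be changed within a component. This proves part~(1).

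Now let $r$ be odd. All circuits have even size, so mutations preserve parity. Suppose that $T$ orients $C$, and choose $a\in K$ and distinct $i,j\in J$. Apply three exchange moves along the supports
\[K\ \longrightarrow\ (K-a)\cup\{i\}\ \longrightarrow\ (K-a)\cup\{j\}\ \longrightarrow\ K,\]
and mutate at the end if necessary. We get a set $T'\sim T$ that orients $C$ and agrees with $T$ outside $\{i,j\}$. The middle move does not involve $a$, so the first and last moves give $T'_j=\eta_aT_i$, where
\[\eta_a:=\eps_{K\cup\{i\}}(a)\,\eps_{K\cup\{i\}}(i)\,\eps_{K\cup\{j\}}(a)\,\eps_{K\cup\{j\}}(j).\]
Parity gives $T'_iT'_j=T_iT_j$. Therefore the signed transposition
\begin{equation}\label{eq:transposition}
(T_i,T_j)\longmapsto(\eta_aT_j,\eta_aT_i)
\end{equation}
preserves components.

If $\M$ is neighborly, we may take every $\eps_W$ to be identically $+1$. Then the signs on $J$ may be permuted arbitrarily. Since mutations preserve size, part~(3) follows.

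For part~(2), suppose first that $\eta_a=\eta_b$ for all choices of $K$, of $i,j\notin K$, and of $a,b\in K$. This says that $\eps_W(a)\eps_W(b)$ is unchanged when we replace one element of $W-\{a,b\}$. So this product is a function $s(a,b)$ of $a$ and $b$ alone. Any three elements lie in a common $W$, so $s(a,b)s(b,c)=s(a,c)$. Hence there is $\eps:E\to\{\pm1\}$ with $\eps_W=\pm\eps|_W$ for all $W$. Reorienting by $\eps$ makes $\M$ neighborly, contrary to the assumption.

We may therefore choose $C$ so that $\eta_a\neq\eta_b$ for some $a,b\in K$ and $i,j\in J$. The composition of the two corresponding maps~\eqref{eq:transposition} changes the signs at $i$ and $j$ and nothing else. The group generated by all maps~\eqref{eq:transposition} induces every permutation of $J$. By conjugation, it contains the sign change at every pair of elements of $J$. Thus it is transitive on each parity class, which proves part~(2). \qed

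\subsection{Proof of Theorem~\ref{thm:alt}}

Say that two subsets $T,T'\subset[n]$ \emph{alternate $t$ times} if there are $i_1<\dots<i_t$ lying alternately in $T-T'$ and $T'-T$, starting with either one. Put
\[a_m(p,q):=\sum_{j=0}^m\binom pj\binom qj.\]
We show by induction on $m$, for all $0\leq k\leq n$, that a nonempty collection $\F\subset\binom{[n]}k$ in which no two sets alternate $2m+2$ times satisfies $|\F|\leq a_m(k,n-k)$. For $m=0$ this is clear, since two distinct $k$-element sets alternate twice.

Let $m\geq1$. Call a pair $(i,X)$, with $0\leq i<n$ and $X\subset[i]$, a \emph{branching} if $\F$ has two members with $T\cap[i]=X$, one containing $i+1$ and one not. The initial segments of the members of $\F$ form a binary tree with $|\F|$ leaves, so there are exactly $|\F|-1$ branchings. The \emph{type} of a branching is $(p,q)=(|X|,i-|X|)$. It satisfies $p<k$ and $q<n-k$.

Let $(i,X)$ and $(i,Y)$ be branchings of the same type. Suppose that $X$ and $Y$ alternate $2m$ times, say with the last element in $Y-X$. Choose $T,T'\in\F$ with
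\[T\cap[i+1]=X\cup\{i+1\},\qquad T'\cap[i+1]=Y.\]
Since $|X|=|Y|$ and $|T|=|T'|$, some element larger than $i+1$ lies in $T'-T$. Then $T$ and $T'$ alternate $2m+2$ times, a contradiction.

By induction, there are at most $a_{m-1}(p,q)$ branchings of type $(p,q)$. Hence
\[|\F|\leq1+\sum_{p<k}\ \sum_{q<n-k}a_{m-1}(p,q)=1+\sum_{j=0}^{m-1}\binom k{j+1}\binom{n-k}{j+1}=a_m(k,n-k).\]
Finally,
\[\sum_{k=0}^na_m(k,n-k)=\sum_{j=0}^m\binom{n+1}{2j+1}=\sum_{i=0}^{2m+1}\binom ni=|\WS|.\]
So $\WS$ attains the bound at every level. \qed

\subsection{Proof of Theorem~\ref{thm:main}, parts~\eqref{main:uniform} and~\eqref{main:alt}}

We may assume that the corank is at least $2$; smaller corank is covered by Corollary~\ref{cor:cork2} below. Let $\mathcal A$ be the collection of sets that are not cyclic. They are separated from all sets, so $\mathcal A\subset\WS$, and the conjecture holds for the corresponding one-element components.

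Suppose that $|\WS\cap\D|=\alpha(\D)$ for some $\D\subset 2^E$. Then the same holds for $\D-\mathcal A$, because a separated collection in $\D-\mathcal A$ can be enlarged by $\D\cap\mathcal A$. By Theorem~\ref{thm:components}, each remaining component has the form $\D-\mathcal A$, where $\D$ is all of $2^E$, a parity class in odd rank, or a level of $C^{n,2m+1}$. The first case is trivial, and the other two are Theorems~\ref{thm:parity} and~\ref{thm:alt}. \qed

\section{Arbitrary oriented matroids}\label{sect:arbitrary}

Let $\M$ be arbitrary, and let $e\in E$ be an element that is not a coloop. Fix a colocalization $\sigma'$ of $\M-e$, and put
\[\WS':=\WS(\sigma'),\qquad\Omega:=\{T\subset E\mid T-e\in\WS'\}.\]
Call $T$ \emph{active} if $e\in\cyc(T)$. Let $\WS^+$ consist of the members of $\Omega$ that contain $e$ or are not active. Let $\WS^-$ consist of those that avoid $e$ or are not active.

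\begin{lemma}\label{lemma:pairs}
Both $\WS^+$ and $\WS^-$ are maximal by size $\M$-separated collections. The active members of $\Omega$ can be partitioned into pairs so that each pair is an edge of the mutation graph and exactly one of its two sets contains $e$.
\end{lemma}
\begin{proof}
Define $\sigma^\pm(C):=\sigma'(C)$ if $e\notin\Cu$, and $\sigma^\pm(C):=\pm C_e$ otherwise. Then $\WS^\pm=\WS(\sigma^\pm)$. We check the criterion of Theorem~\ref{thm:LV} for a set $A$ of nullity $2$. If no circuit of $\M|_A$ contains $e$, it is inherited from $\sigma'$. Otherwise, by Section~\ref{subsect:cork2}, the signature $\sigma^\pm$ is constant on the two open arcs between the circuits that avoid $e$, and the criterion holds again. The first claim now follows from Theorem~\ref{thm:GP}.

Let $T\in\Omega$ be active. One of the collections $\WS^\pm$ contains $T\sd\{e\}$ but not $T$. Applying Proposition~\ref{prop:local} to it, we find a unique circuit $C\leq T$ such that $e\in\Cu$ and $T\sd J\in\Omega$ for all $J\subset\Cu$. The set $T\sd\Cu\in\Omega$ is active, and its circuit with these properties is $-C$. Thus $T\mapsto T\sd\Cu$ is an involution, and its orbits are the required pairs.
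\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
The two sets in a pair are not separated, and they lie in the same component. The collection $\WS^+$ contains one set from each pair and all the remaining members of $\Omega$. Therefore
\begin{equation}\label{eq:Omega}
|\F\cap\D|\leq|\WS^+\cap\D|\qquad\text{for every $\M$-separated }\F\subset\Omega.
\end{equation}
Part~\eqref{inv:2} follows from~\eqref{eq:Omega} and part~\eqref{inv:1}.

We prove part~\eqref{inv:1} by induction on $n$. If all elements are coloops, then $\WS=2^E$. Otherwise, fix $e$ as above. Write $\WS=\WS(\sigma)$ for a colocalization $\sigma$, and let $\sigma'$ be its restriction to $\M-e$. Then $\WS\subset\Omega$. Applying~\eqref{eq:Omega} to $\D$ and to its complement, and using $|\WS|=|\WS^+|$, we get
\[|\WS\cap\D|=|\WS^+\cap\D|=|\WS'\cap\D_1|+|\WS'\cap\D_0|,\]
where
\begin{align*}
\D_1&:=\{T\subset E-e\mid T\cup\{e\}\in\D\},\\
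\D_0&:=\{T\subset E-e\mid T\in\D\text{ and $T$ is not active}\}.
\end{align*}
Both domains are mutation-closed for $\M-e$; for $\D_0$ this uses Lemma~\ref{lemma:cyc}. By induction, the right-hand side does not depend on $\WS'$.
\end{proof}

If $\F$ is $\M$-separated, then $\F-e$ is $(\M-e)$-separated. So Theorem~\ref{thm:invariance}\eqref{inv:2} implies Theorem~\ref{thm:main}\eqref{main:deletion}. In corank at most $1$ every signature is a colocalization, so these oriented matroids are pure. Corank $0$ is trivial, and we obtain the following.

\begin{corollary}\label{cor:cork2}
Conjecture~\ref{conj} holds in corank at most $2$.
\end{corollary}

\section{The corank $3$ case}\label{sect:corank3}

We now prove Theorem~\ref{thm:main}\eqref{main:corank}. Let $\D$ be a component of the mutation graph, and let $A=\cyc(T)$ for $T\in\D$. By Lemma~\ref{lemma:cyc}, the map $T\mapsto T\cap A$ identifies $\D$ with a component for $\M|_A$. Members of $\D$ orient only circuits of $\M|_A$. So this identification preserves separation, and it matches $\WS(\sigma)\cap\D$ with the corresponding collection for the restriction of $\sigma$.

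By Corollary~\ref{cor:cork2}, we may thus assume that $\M$ has corank $3$ and that $A=E$. Then $\M^*$ is loopless of rank $3$, and $\D$ consists of topes of $\M^*$. By Theorem~\ref{thm:invariance}\eqref{inv:1}, it suffices to prove the following.

\begin{proposition}\label{prop:cork3}
For every signature $\sigma$, there is a colocalization $\sigma_0$ with $|\WS(\sigma)\cap\D|\leq|\WS(\sigma_0)\cap\D|$.
\end{proposition}

Represent $\M^*$ by a centrally symmetric arrangement of pseudocircles on the $2$-sphere \cite[Chapter~5]{Book}. Its vertices are the circuits of $\M$, and its $2$-dimensional \emph{cells} are the topes of $\M^*$. A cell orients exactly its own vertices. If $T'=C\circ(-T)$ is the cell opposite to $T$ at a vertex $C$, then $-T'=T\sd\Cu$. Therefore
\begin{equation}\label{eq:opposite}
T\sim-T'\qquad\text{and}\qquad-T\sim T'.
\end{equation}
The set $-\D$ is also a component, so either $\D=-\D$, or $\D$ and $-\D$ are disjoint.

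Color the vertices by $\sigma$. Call a cell \emph{positive} or \emph{negative} if all its vertices have that sign, and \emph{mixed} otherwise. Let $u$ be the indicator function of $\D$. For a cell $T$, put
\[a(T):=\begin{cases}u(T),&\text{if $T$ is positive,}\\ u(-T),&\text{if $T$ is negative,}\\0,&\text{if $T$ is mixed.}\end{cases}\]
Then $\sum_Ta(T)=2\,|\WS(\sigma)\cap\D|$.

\subsection{A curve between the two colors}\label{subsect:curve}

Mark the midpoint of each edge whose ends have different colors. Every cell has an even number of marks on its boundary. The edges dual to the marked ones therefore form a mod $2$ cycle, whose antipodal quotient is a cycle in the projective plane. Half of a pseudocircle, from a vertex to its antipode, contains an odd number of marks. So this cycle is not null-homologous. We use it to construct a centrally symmetric union $\Gamma$ of disjoint simple closed curves.

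\emph{Suppose that $\D=-\D$.} Decompose the cycle in the projective plane into simple cycles of the dual graph. Choose one that is not null-homologous, and let $\Gamma$ be its preimage on the sphere. It passes only through mixed cells, and through each of them at most once.

\emph{Suppose that $\D\neq-\D$.} The marks divide the boundary of a mixed cell into positive and negative arcs. In a cell of $\D$, cut off each positive arc by a chord, keeping the chords disjoint. In a cell of $-\D$, do this with the negative arcs. In the other mixed cells, make either choice, in a centrally symmetric way. Let $\Gamma$ be the union of all chords. Its image in the projective plane is not null-homologous, so it has a one-sided component.

In both cases, $\Gamma$ contains a simple closed curve $\Gamma_0=-\Gamma_0$. Choose a point of $\Gamma_0$ in the interior of a cell.

\subsection{Sweeping around a point of the curve}

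A pseudoline arrangement can be drawn as a wiring diagram with any prescribed cell on top \cite{Goodman}, \cite[Section~6.3]{Book}. So, after an antipodally equivariant homeomorphism, we may assume that the chosen point is the north pole and that each pseudocircle meets each meridian exactly once. The two polar cells are mixed, and thus contribute nothing to $\sum_T a(T)$.

Each nonpolar cell $T$ has a unique westmost and a unique eastmost vertex. It does not meet two opposite meridians, because the order of the pseudocircles is reversed after half a turn. Let $\pi(T)$ be the cell opposite to $T$ at its eastmost vertex. That vertex is the westmost vertex of $\pi(T)$, and $\pi$ is a permutation of the nonpolar cells.

Put
\[v(T):=\frac{u(T)+u(-T)}2,\qquad w(T):=\frac{u(T)-u(-T)}2.\]
By~\eqref{eq:opposite}, we have $v(\pi(T))=v(T)$ and $w(\pi(T))=-w(T)$. Let $s(T)\in\{-1,0,1\}$ be the average of $\sigma$ over the two extreme vertices of $T$. The eastmost vertex of $T$ and the westmost vertex of $\pi(T)$ make opposite contributions to the following sum, so
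\begin{equation}\label{eq:telescope}
\sum_{T\text{ nonpolar}}w(T)s(T)=0.
\end{equation}

Join the two extreme vertices of $T$ by an arc through its interior that crosses $\Gamma$ as few times as possible. Let $\crs(T)$ be the number of crossings.

\begin{lemma}\label{lemma:cell}
Every nonpolar cell $T$ satisfies
\begin{equation}\label{eq:cell}
a(T)\leq v(T)\bigl(1-\crs(T)\bigr)+w(T)s(T).
\end{equation}
\end{lemma}
\begin{proof}
If $T\notin\D\cup-\D$, then both sides vanish. If $T\in\D=-\D$, then the inequality reads $a(T)\leq1-\crs(T)$. It holds because $\crs(T)\leq1$, with $\crs(T)=0$ unless $T$ is mixed.

Suppose that $T\in\D\neq-\D$. The right-hand side is $(1-\crs(T)+s(T))/2$. If $T$ is positive, both sides equal $1$. Otherwise $a(T)=0$. The chords in $T$ cut off the positive arcs and leave all negative vertices in one region. So $\crs(T)$ is at most the number of positive extreme vertices, which is $1+s(T)$. Thus the right-hand side is nonnegative. The case $T\in-\D\neq\D$ is symmetric.
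\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cork3}]
For an orbit $O$ of $\pi$, the chosen arcs in the cells of $O$ form a closed curve that avoids the poles. Let $\omega_O$ be its winding number around the polar axis. It equals the number of cells of $O$ met by any meridian that avoids the vertices.

The curve $\Gamma_0$ consists of two arcs from pole to pole, and our closed curve crosses each of them at least $\omega_O$ times. Hence $\sum_{T\in O}\crs(T)\geq2\omega_O$. Summing~\eqref{eq:cell} and using~\eqref{eq:telescope}, we get
\begin{equation}\label{eq:orbits}
2\,|\WS(\sigma)\cap\D|\leq\sum_Ov(O)\bigl(|O|-2\omega_O\bigr),
\end{equation}
where $v(O)\geq0$ is the common value of $v$ on $O$.

Now choose two opposite meridians that avoid the vertices. Let $\sigma_0$ be $+1$ on one side of their union and $-1$ on the other. The circuits of a restriction of $\M$ of corank $2$ are the vertices on one pseudocircle. So $\sigma_0$ is a colocalization by Theorem~\ref{thm:LV}.

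Repeat the computation for $\sigma_0$, with the two meridians in place of $\Gamma$. A nonpolar cell that meets a meridian has $a(T)=s(T)=0$ and $\crs(T)=1$. Any other nonpolar cell is positive or negative and has $\crs(T)=0$. In both cases~\eqref{eq:cell} is an equality. Moreover, $\sum_{T\in O}\crs(T)=2\omega_O$ for every orbit $O$, and~\eqref{eq:telescope} holds for any signature. Thus $2\,|\WS(\sigma_0)\cap\D|$ is at least the right-hand side of~\eqref{eq:orbits}. This proves the proposition and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
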